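\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\CAlg}{\mathrm{CAlg}^{\geq 0}}
\newcommand{\Str}{\mathrm{Str}}
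\newcommand{\Fin}{\mathrm{Fin}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\title{First-order structures model all connective commutative ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every connective $\EE_\infty$-ring spectrum is the $K$-theory of the definable sets in a first-order structure, which can be taken one-sorted and superstable. In particular, every commutative ring is the Grothendieck ring of a structure. Moreover, $K$-theory identifies the localization of the category of many-sorted structures at the $K$-equivalences with the $\infty$-category of connective $\EE_\infty$-rings.
\end{abstract}

\maketitle

\section{Introduction}

Thomason proved that symmetric monoidal categories model all connective spectra \cite{Thomason}. His theorem raises the question of how special the input to $K$-theory can be made before its output becomes special too. Calle and Chan showed that nothing is lost if the sum is required to be a categorical coproduct, and deduced that every connective spectrum is the $K$-theory of a Waldhausen category \cite{CalleChan}. In their construction the homotopy type is carried by the weak equivalences.

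The basic examples of combinatorial $K$-theory are much more rigid. Their objects are sets, their equivalences are bijections, and they are added and multiplied by disjoint union and cartesian product. The general example of this kind is the category $\Def(M)$ of definable sets in a first-order structure $M$. Its $K$-theory is a connective $\EE_\infty$-ring $K(M)$, and $K_0(M)$ is the Grothendieck ring of $M$ \cite{KrajicekScanlon,DenefLoeser}. For the field of complex numbers this is the Grothendieck ring of varieties. Definable sets are closed under intersections, complements, fiber products and images, and one might expect these operations to impose conditions on $K(M)$, for instance on its power operations. Our main theorem says that they impose none.

\begin{theorem}\label{thm:intro-realization}
For every connective $\EE_\infty$-ring $R$ there is a one-sorted structure $M$, with superstable theory, and an equivalence of $\EE_\infty$-rings $K(M)\simeq R$.
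\end{theorem}

Taking $R$ to be an Eilenberg--Mac Lane spectrum solves the realization problem for Grothendieck rings.

\begin{corollary}\label{cor:intro-rings}
Every commutative ring is the Grothendieck ring of a one-sorted superstable structure whose higher $K$-groups vanish.
\end{corollary}

The construction is given in Section~\ref{section:main}. We enlarge a structure by a set made of infinitely many old definable sets, which are permuted by a group. This creates many new definable sets, but we can list them all, and we find that the effect on $K$-theory is to attach $\EE_\infty$-cells. The process can start from any structure $M$, and it realizes any map $K(M)\to R$ to a connective $\EE_\infty$-ring without changing the definable subsets of $M$ itself.

The process also applies to diagrams, and this gives the full analogue of Thomason's theorem. Let $\Str$ be the ordinary category of many-sorted structures (Definition~\ref{def:structure}), let $W$ be the class of morphisms which induce equivalences on $K$-theory, and let $\CAlg$ be the $\infty$-category of connective $\EE_\infty$-rings.

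\begin{theorem}\label{thm:intro-equivalence}
$K$-theory induces an equivalence of $\infty$-categories $\Str[W^{-1}]\xrightarrow{\sim}\CAlg$.
\end{theorem}

\begin{remark}
Pointed definable sets form a Waldhausen category, with injections as cofibrations and isomorphisms as weak equivalences. Its cofibrations split canonically, so its Waldhausen $K$-theory is $K(M)$. The same spectrum is the scissors congruence $K$-theory of the assembler of definable sets and injections \cite{Zakharevich,KLMMS}. Theorem~\ref{thm:intro-realization} can therefore be read in either framework.
\end{remark}

\begin{remark}
As usual, $\Def(M)$ is not closed under quotients by definable equivalence relations, and this matters. If $M$ eliminates imaginaries, then $X\mapsto\sum_n[\binom{X}{n}]t^n$ defines a homomorphism $K_0(M)\to 1+tK_0(M)[[t]]$ with $1\mapsto 1+t$. A relation $m=0$ with $m>0$ then gives $(1+t)^m=1$, so $K_0(M)=0$. Thus one cannot ask for elimination of imaginaries in Corollary~\ref{cor:intro-rings}.
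\end{remark}

\subsection{Related work}
Mandell gave a second proof of Thomason's theorem \cite{Mandell}, and Johnson--Yau studied the multiplicative properties of his inverse functor \cite{JohnsonYau}. Ramzi--Sosnilo--Winges realized every spectrum as the $K$-theory of a stable $\infty$-category \cite{RSW1} and showed that localizing motives are a localization of stable $\infty$-categories \cite{RSW2}. These constructions do not produce categories of definable sets.

Grothendieck rings have been computed for many particular structures, including valued fields \cite{CluckersHaskell} and modules \cite{Kuber}. The higher $K$-groups of a structure are studied by Banerjee--Kuber \cite{BanerjeeKuber}, and the ring spectrum of varieties by Campbell \cite{Campbell}. The closest precursor of our construction is due to Elbaz \cite{Elbaz}, who realized $(\ZZ/m)[x]$ using a bijection without cycles between a set and the complement of $m$ points. Example~\ref{ex:relation} is a relative and equivariant form of that device. We are not aware of an earlier proof that every commutative ring occurs.

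The two steps in the proof of Proposition~\ref{prop:graded} are modeled on Zakharevich's localization theorem \cite{Zakharevich} and on the homotopy orbit theorem of Bohmann--Gerhardt--Malkiewich--Merling--Zakharevich \cite{BGMMZ}. We prove the cases we need directly. The vanishing in Example~\ref{ex:dyadic} is the one behind the acyclicity of Thompson's group $V$ \cite{SzymikWahl,Li}.

\section{Preliminaries}

We recall Segal $K$-theory in its multiplicative form and fix our conventions on structures. Limits and colimits of spaces, groupoids and spectra are always meant in the homotopical sense.

\subsection{Segal $K$-theory}
Let $\CMon$ be the $\infty$-category of $\EE_\infty$-spaces. We regard symmetric monoidal groupoids as objects of $\CMon$. Finite coproducts in $\CMon$ are products, while filtered colimits and geometric realizations are computed on underlying spaces. We use the following results of \cite{GGN}. The $\infty$-category $\CMon$ has a closed symmetric monoidal structure whose unit is the groupoid $\Fin^{\cong}$ of finite sets. Group completion $K^S\colon\CMon\to\Sp^{\geq0}$ is a symmetric monoidal left adjoint. If a category has finite coproducts and finite products which distribute over them, then its core is naturally a commutative algebra in $\CMon$.

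We write $\Sym$ for the free commutative algebra functor, and $\Sym_R$ for its version over $R$. An action of a group $\Gamma$ on an object $A$ of a symmetric monoidal groupoid $\cat D$ determines a map
\[
[A]_\Gamma\colon\Sigma^\infty_+B\Gamma\to K^S(\cat D).
\]
Such maps account for all of $K$-theory, by a standard use of the Kan--Thurston theorem. This theorem says that every connected space receives an integral homology equivalence from the classifying space of a discrete group \cite{KanThurston}. We will also use that every group embeds in an acyclic group \cite{KanThurston,BDH}.

\begin{lemma}\label{lem:represent}
Let $\alpha\in\pi_nK^S(\cat D)$ with $n\geq0$. There are a group $\Gamma$, objects $A,B\in\cat D$ with $\Gamma$-action, and a map $\rho\colon\Sigma^\infty_+B\Gamma\to\Sph^n$ which is surjective on $\pi_n$, such that $[A]_\Gamma-[B]_\Gamma\simeq\alpha\rho$.
\end{lemma}
\begin{proof}
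For $n=0$ take $\Gamma$ trivial. Let $n\geq1$. Since $K^S$ preserves filtered colimits, we may assume that the monoid $\pi_0\cat D$ is finitely generated. Let $C$ be the sum of the generators. By the group completion theorem \cite{RandalWilliams}, the maps $x\mapsto x-[C^{\oplus k}]$ define an acyclic map
\[
\colim_k B\Aut(C^{\oplus k})\to\Omega^\infty_0K^S(\cat D).
\]
Let $X_k$ be the base point component of the pullback of $B\Aut(C^{\oplus k})$ along $\alpha\colon S^n\to\Omega_0^\infty K^S(\cat D)$. Acyclic maps are stable under pullback, so $\colim_kX_k\to S^n$ is acyclic and hence a stable equivalence. It follows that $\Sigma^\infty_+X_k\to\Sigma^\infty_+S^n\to\Sph^n$ is surjective on $\pi_n$ for some $k$.

Choose a homology equivalence $B\Gamma\to X_k$, and let $\rho$ be the resulting map to $\Sph^n$. Let $A$ be $C^{\oplus k}$ with the action given by $B\Gamma\to B\Aut(C^{\oplus k})$, and let $B$ be the same object with trivial action.
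\end{proof}

\subsection{The $K$-theory of a structure}
Definability always allows parameters. The choice of a language plays no role, so we identify a structure with its system of definable sets.

\begin{definition}\label{def:structure}
A \emph{structure} $M$ consists of a family of sets $M_s$, called \emph{sorts}, and a Boolean algebra of \emph{definable} subsets of each finite product of sorts. Singletons and diagonals are required to be definable, and definable sets are required to be closed under products, permutations of coordinates, and coordinate projections.

A \emph{morphism} $\varphi\colon M\to N$ assigns a sort of $N$ to each sort of $M$, and a definable subset of the corresponding product to each definable subset. It must preserve Boolean operations, diagonals, products, permutations and projections. We denote the resulting category by $\Str$.
\end{definition}

In logical terms, a morphism exhibits an elementary extension of $M$ as a reduct of $N$. We say $N$ is an \emph{extension by sorts} of $M$ if it is obtained by adding sorts without changing the old sorts or the definable subsets of their products.

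Let $\Def(M)$ be the category of finite formal disjoint unions of definable sets, and functions with definable graph. We refer to all of its objects as definable sets. This is a distributive category, and a morphism of structures induces a functor preserving finite coproducts and products.

\begin{definition}
The functor $K\colon\Str\to\CAlg$ is given by $K(M)=K^S(\Def(M)^{\cong})$.
\end{definition}

The structure with no sorts is initial in $\Str$. Its definable sets are the finite sets, so its $K$-theory is the initial ring $\Sph$. The union of a chain of extensions by sorts is again a structure, and $K$ takes such unions to colimits.

\section{Proofs of main results}\label{section:main}

Both theorems of the introduction will be deduced from the following one.

\begin{theorem}\label{thm:main}
Let $J$ be a poset, let $M\colon J\to\Str$ and $R\colon J\to\CAlg$ be diagrams, and let $\theta\colon K(M)\to R$ be a map of diagrams. There is a map $M\to M'$, objectwise an extension by sorts, such that $\theta$ factors as
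\[
K(M)\to K(M')\xrightarrow{\sim}R.
\]
\end{theorem}

We first define an extension by sorts $M[\dd]$ and describe its definable sets. We then compute its $K$-theory, and finally we iterate the construction.

\subsection{The structure $M[\dd]$}

\begin{definition}
A \emph{gluing datum} $\dd$ over a structure $M$ consists of:
\begin{itemize}
\item a group $G$ and a $G$-set $I$;
\item a $G$-invariant collection $\cat Y$ of subsets of $I$ which contains the finite subsets and is closed under finite unions and differences;
\item nonempty objects $A_i\in\Def(M)$ for $i\in I$, called \emph{blocks};
\item a free action of $G$ on $\coprod_{i\in I}A_i$, in which each $g$ restricts to definable bijections $A_i\to A_{gi}$.
\end{itemize}
For $Y\in\cat Y$ we put $U_Y=\coprod_{i\in Y}A_i$.
\end{definition}

The sets $U_Y$ will be the new sorts. By a \emph{product of length $n$} we mean a set
\[
\Pi=D\times U_{Y_1}\times\dots\times U_{Y_n},\qquad D\in\Def(M),\quad Y_k\in\cat Y,
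\]
whose elements we write as $(d,u_1,\dots,u_n)$. A subset of $\Pi$ is \emph{constructible} if it is a Boolean combination of conditions of the following three kinds:
\begin{itemize}
\item[(C1)] $u_k\in U_Y$, for some $Y\in\cat Y$;
\item[(C2)] $u_k=gu_l$, for some $g\in G$;
\item[(C3)] $(d,(u_k)_{k\in T})\in X$, where $T\subseteq\{1,\dots,n\}$ and $X\subseteq D\times\prod_{k\in T}A_{i_k}$ is definable in $M$.
\end{itemize}
We need some vocabulary to describe these sets.

\begin{definition}
A \emph{wall} in $\Pi$ is a subset of the form $\{u_k\in A_i\}$, or $\{u_k=gu_l\}$ with $k\neq l$. A subset of $\Pi$ is \emph{thin} if it lies in finitely many walls. An \emph{$n$-box} is obtained from a product of length $n$, with $D$ nonempty and every $Y_k$ infinite, by removing finitely many walls of the second kind.

A map from a box or a product to a product $D'\times\prod_lU_{Y'_l}$ is \emph{standard} if its $D'$-coordinate is an $M$-definable function of $d$, and each other coordinate is either an $M$-definable function of $d$ with values in one block, or has the form $gu_k$ for fixed $g$ and $k$.
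\end{definition}

Standard maps are closed under composition. The coordinates $u_k$ of a point in a box can be chosen one at a time, in any order, and each choice need only avoid finitely many points of a set with infinitely many blocks. This has three consequences. A box is not thin. The map forgetting some of the $u_k$ is onto the box in the remaining variables. An injective standard map on a box involves every variable $u_k$.

\begin{lemma}\label{lem:normal}
Let $Z$ be a constructible subset of a product $\Pi$ of length $n$.
\begin{itemize}
\item[(a)] $Z$ is the disjoint union of a thin set and finitely many $n$-boxes.
\item[(b)] $Z$ is a finite disjoint union of images of boxes under injective standard maps.
\item[(c)] The image of a box under any standard map is constructible.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Fix a description of $Z$. Partition each $Y_k$ into finitely many singletons and infinite members of $\cat Y$, so that every set $Y$ and every $\{i_l\}$ in the description meets $Y_k$ in a union of parts. Remove from $\Pi$ the walls given by the singleton parts, and those given by the conditions (C2) with $k\neq l$ in the description. What remains is a finite disjoint union of $n$-boxes. On each of them every condition in the description has constant truth value, except for (C3) with $T=\emptyset$, which restricts only $d$. For (C2) with $k=l$ this is because the action is free. So $Z$ meets each of these boxes in an $n$-box or in the empty set.

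(b) Each nonempty wall is the image of a product of length $n-1$ under an injective standard map. For $\{u_k\in A_i\}$ we replace $D$ by $D\times A_i$. For $\{u_k=gu_l\}$ we omit $u_k$ and replace $Y_l$ by $Y_l\cap g^{-1}Y_k$. Substitution shows that constructible sets pull back to constructible sets along these maps. Divide the thin set in (a) into constructible pieces lying in single walls, and use induction on $n$.

(c) We may forget the variables which the map does not involve. Each remaining variable $u_k$ can be recovered from some coordinate $gu_k$ of the target. The image is then cut out by three requirements. The coordinates depending on $d$ lie in the joint image of $D$, which is a condition (C3). The recovered variables satisfy the conditions defining the box, which are Boolean combinations of (C1) and (C2). The other coordinates are the prescribed translates of these variables, which are conditions (C2).
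\end{proof}

A morphism $\varphi\colon M\to N$ takes $\dd$ to a gluing datum $\varphi\dd$ over $N$, with the same $G$, $I$, $\cat Y$ and with blocks $\varphi(A_i)$. Indeed, $\varphi$ preserves nonemptiness, and it preserves the property that a definable bijection has no fixed point.

\begin{proposition}\label{prop:structure}
The sorts of $M$ and the sets $U_Y$, with the constructible sets as definable sets, form an extension by sorts $M[\dd]$ of $M$. Each morphism $\varphi\colon M\to N$ extends to a morphism $M[\dd]\to N[\varphi\dd]$, compatibly with composition.
\end{proposition}
\begin{proof}
Coordinate projections are standard, so they preserve constructible sets by Lemma~\ref{lem:normal}(b) and (c). The other axioms are immediate, and the constructible subsets of a product of length $0$ are those definable in $M$.

A constructible set $Z$ meets each $D\times A_{i_1}\times\dots\times A_{i_n}$ in an $M$-definable set. Define $\varphi(Z)$ by applying $\varphi$ to each of these intersections. This rule is compatible with composition, and it preserves Boolean operations, products and permutations. It takes each condition (C1)--(C3) to the corresponding condition over $N$, so it preserves constructible sets and diagonals. If $f$ is a standard map on a box $\beta$, then $\varphi(f(\beta))=(\varphi f)(\varphi\beta)$, because the proof of Lemma~\ref{lem:normal}(c) gives both sides the same description. By Lemma~\ref{lem:normal}(b) it follows that $\varphi$ preserves projections.
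\end{proof}

The wreath product $H_n=G\wr\Sigma_n$ acts on $n$-tuples $u=(u_1,\dots,u_n)$. An injective standard map from an $n$-box to a product of length $n$ involves each variable exactly once, so it has the form
\begin{equation}\label{eq:generic}
(d,u)\mapsto(f(d),hu)
\end{equation}
with $f$ an $M$-definable injection and $h\in H_n$. Both $f$ and $h$ are determined by the map, since the action of $G$ is free and a box is not thin.

\begin{lemma}\label{lem:maps}
Let $Z$ be a constructible subset of a product $\Pi$ of length $n$, and let $F\colon Z\to\Pi'$ be a map to another product which is definable in $M[\dd]$. Then $Z$ is the disjoint union of a thin set and finitely many $n$-boxes on which $F$ is standard.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:normal}(b) to the graph of $F$. This divides $Z$ into the images of injective standard maps $j\colon\beta\to\Pi$ for which $Fj$ is standard. If one of the last $n$ coordinates of $j$ is a function of $d$, or if two of them involve the same variable, then $j(\beta)$ lies in a wall. Otherwise $\beta$ is an $n$-box, since $j$ involves all of its variables, and $j$ has the form \eqref{eq:generic}. In this case $j(\beta)$ is an $n$-box and $j^{-1}$ is standard.
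\end{proof}

\begin{definition}
A definable set of $M[\dd]$ has \emph{rank at most $n$} if it admits a definable injection into a finite disjoint union of products of length at most $n$. Only the empty set has negative rank.
\end{definition}

Sets of rank at most $n$ are closed under definable subsets and finite unions, and rank is subadditive under cartesian products. The sets of rank at most $0$ form a category equivalent to $\Def(M)$.

\begin{corollary}\label{cor:rank}
A constructible subset of a product of length $n$ has rank less than $n$ if and only if it is thin.
\end{corollary}
\begin{proof}
Walls have rank less than $n$ by the proof of Lemma~\ref{lem:normal}(b). Suppose that a set which is not thin has rank less than $n$. By Lemma~\ref{lem:maps}, some $n$-box then has an injective standard map to a product of smaller length. Such a map cannot involve all $n$ variables, which is a contradiction.
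\end{proof}

\subsection{Comparing the $K$-theory of $M[\dd]$ and $M$}
Put $\cat D=\Def(M)^{\cong}$, and let $\cat F_n\subseteq\Def(M[\dd])^{\cong}$ be the full subgroupoid of sets of rank at most $n$. These subgroupoids form an exhaustive multiplicative filtration with $\cat F_0\simeq\cat D$. Thus $K^S(\cat F_\bullet)$ is a filtered $\EE_\infty$-algebra over $K(M)$ with colimit $K(M[\dd])$.

Let $\partial$ be the locally compact Stone space whose compact open subsets are the members of $\cat Y$ modulo finite sets. Let $\cat C$ be the groupoid of locally constant, compactly supported families of finite sets on $\partial$. Explicitly, $\cat C$ is the filtered colimit of the groupoids $(\Fin^{\cong})^{a}$, where $a$ runs over the sets of atoms of the finite rings of compact open subsets. The group $G$ acts on $\cat C$, and we define
\[
\Theta(\dd)=K^S(\cat C)_{hG}.
\]
If $\partial$ is a point, then $\Theta(\dd)=\Sigma^\infty_+BG$.

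\begin{proposition}\label{prop:graded}
The associated graded $\EE_\infty$-algebra of $K^S(\cat F_\bullet)$ is $K(M)\otimes\Sym(\Theta(\dd))$, with $\Theta(\dd)$ in weight $1$.
\end{proposition}
\begin{proof}
Let $\cat Q_n$ be the groupoid with the same objects as $\cat F_n$, whose morphisms are the definable bijections between complements of subsets of rank less than $n$. Two such bijections are identified if they agree outside a set of rank less than $n$.

We first show that $\cat Q_n$ is the cofiber of $\cat F_{n-1}\to\cat F_n$ in $\CMon$. The cofiber is the realization of the bar construction $[q]\mapsto\cat F_n\times\cat F_{n-1}^{\,q}$. Let $\cat I$ be the category of sets of rank at most $n$ and definable injections whose image has complement of rank less than $n$. Taking complements identifies $\cat F_n\times\cat F_{n-1}^{\,q}$ with the groupoid of strings of $q$ composable arrows in $\cat I$. So the cofiber is $B\cat I$. The comma category of $\cat I\to\cat Q_n$ over any object is cofiltered. Indeed, it is nonempty; any two of its objects receive maps from the domain of a bijection representing the isomorphism between them; and two parallel arrows agree outside a set of rank less than $n$. Quillen's Theorem~A gives $B\cat I\simeq\cat Q_n$.

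Cartesian product makes $\cat Q_\bullet$ a graded commutative algebra in $\CMon$. If we give it zero transition maps, then the quotient functors $\cat F_\bullet\to\cat Q_\bullet$ form a map of filtered commutative algebras. The previous paragraph therefore identifies the associated graded of $K^S(\cat F_\bullet)$ with $K^S(\cat Q_\bullet)$ as a graded $\EE_\infty$-algebra.

Changing $Y$ by a finite set changes $U_Y$ by a set of rank at most $0$. Hence $Y\mapsto U_Y$ defines a symmetric monoidal functor $\cat C\to\cat Q_1$, and the bijections $g\colon U_Y\to U_{gY}$ make it $G$-invariant. We obtain a map of graded commutative algebras $\cat D\otimes\Sym(\cat C_{hG})\to\cat Q_\bullet$, and it remains to show that this is an equivalence. In weight $n$ it is the map
\[
(\cat P_n)_{hH_n}\to\cat Q_n,\qquad \cat P_n=\cat D\otimes\cat C^{\otimes n}\simeq\colim_a\cat D^{a^n},
\]
with homotopy orbits formed in $\CMon$. Here $\cat P_n$ is the groupoid of locally constant, compactly supported families of $M$-definable sets on $\partial^n$. The underlying functor $p\colon\cat P_n\to\cat Q_n$ sends the family with value $D$ on $Y_1\times\dots\times Y_n$ to $D\times U_{Y_1}\times\dots\times U_{Y_n}$, and its invariance is given by the action of $H_n$ on tuples.

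By Lemma~\ref{lem:normal}(a) and Corollary~\ref{cor:rank}, the functor $p$ is essentially surjective. By Lemma~\ref{lem:maps}, an isomorphism $p(x)\to p(x')$ is represented on finitely many boxes by maps of the form \eqref{eq:generic}. Collecting the boxes according to $h$ gives a finite partition $x=\coprod_{h\in H_n}x_h$ and a map of families $\coprod_hhx_h\to x'$. This map is an isomorphism, since a failure of injectivity or surjectivity would occur on a whole $n$-box. The partition and the isomorphism are unique, by the uniqueness of $f$ and $h$ in \eqref{eq:generic}.

Intersecting partitions, we see that a string of isomorphisms $p(x_0)\to\dots\to p(x_q)$ with $x_0$ given is, up to unique isomorphism, the same as a finite partition of $x_0$ indexed by $H_n^q$. In other words, the canonical map
\[
\bigoplus_{H_n^q}\cat P_n\to\underbrace{\cat P_n\times_{\cat Q_n}\dots\times_{\cat Q_n}\cat P_n}_{q+1}
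\]
from the bar construction of the action to the \v{C}ech nerve of $p$ is an equivalence for every $q$. The realization of the source is $(\cat P_n)_{hH_n}$. The realization of the target is $\cat Q_n$, since $p$ is essentially surjective.
\end{proof}

\begin{theorem}\label{thm:cell}
Let $V=K^S(\cat F_1)$. There is a cofiber sequence of $K(M)$-modules
\[
K(M)\to V\to K(M)\otimes\Theta(\dd),
\]
and $K(M[\dd])$ is the initial $\EE_\infty$-algebra over $K(M)$ with a module map from $V$ extending its unit.
\end{theorem}
\begin{proof}
The cofiber sequence is the weight $1$ part of Proposition~\ref{prop:graded}. Write $R_0=K(M)$ and let $V_\bullet$ be the filtered module $R_0\to V=V=\cdots$. The inclusions of $\cat F_1$ induce a map of filtered algebras
\[
\Sym_{R_0}(V_\bullet)\otimes_{\Sym_{R_0}(R_0)}R_0\to K^S(\cat F_\bullet),
\]
where $\Sym_{R_0}(R_0)\to R_0$ sends the generator to $1$. The colimit of the source is the initial algebra in the statement. Passing to the associated graded is symmetric monoidal and preserves colimits, so the associated graded of the source is $\Sym_{R_0}(V/R_0)$. By Proposition~\ref{prop:graded} the map is an equivalence on associated gradeds. Both filtrations start in degree $0$, so the map is an equivalence.
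\end{proof}

We use three gluing data. The first adds a generator, the second imposes a relation, and the third reduces the number of sorts to one.

\begin{example}\label{ex:generator}
Let $G$ be an acyclic group. Take $I=G\times\NN$, let every block be a point, and let $\cat Y$ consist of the finite and cofinite sets. Then $\partial$ is a point and $\Theta(\dd)=\Sigma^\infty_+BG\simeq\Sph$. The class of $E=U_I$ splits the cofiber sequence of Theorem~\ref{thm:cell}. So $K(M[\dd])$ is the free $\EE_\infty$-algebra over $K(M)$ on the class $[E]\in\pi_0$, and $E$ is a nonempty set with a free definable $G$-action.
\end{example}

\begin{example}\label{ex:relation}
Let a group $\Gamma$ act freely, by definable bijections, on nonempty sets $A,B\in\Def(M)$. Take $G=\Gamma\times\ZZ$ and $I=\ZZ\times\{+,-\}$, with blocks $A_{(m,+)}=A$ and $A_{(m,-)}=B$. The group $\Gamma$ acts within each block, and the generator $t$ of $\ZZ$ increases $m$ by one. Let $\cat Y$ consist of the finite sets and the sets which differ by a finite set from
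\[
Y=\{(m,+)\mid m\geq0\}\cup\{(m,-)\mid m<0\}.
\]
Again $\partial$ is a point. Put $U=U_Y$. The set $U_{Y\cup tY}$ is both $A\amalg tU$ and $B\amalg U$, so we have a $\Gamma$-equivariant definable bijection
\begin{equation}\label{eq:hotel}
A\amalg U\cong B\amalg U.
\end{equation}
It provides a nullhomotopy of $[A]_\Gamma-[B]_\Gamma$ in $K(M[\dd])$.
\end{example}

\begin{corollary}\label{cor:relation}
In Example~\ref{ex:relation}, the $\EE_\infty$-algebra $K(M[\dd])$ is obtained from $K(M)$ by freely adjoining the map $[U]_\Gamma$ and this nullhomotopy of $[A]_\Gamma-[B]_\Gamma$.
\end{corollary}
\begin{proof}
Put $L=K(M)\otimes\Sigma^\infty_+B\Gamma$, and let $V'$ be the coequalizer of the two module maps
\[
([A]_\Gamma,\mathrm{id}),\ ([B]_\Gamma,\mathrm{id})\colon L\rightrightarrows K(M)\oplus L.
\]
The map $[U]_\Gamma$ and the bijection \eqref{eq:hotel} define $V'\to V$ under $K(M)$. In $\cat Q_1$ the bijection \eqref{eq:hotel} is the action of $t$ on $U$. So the induced map on quotients by $K(M)$ is the equivalence
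\[
K(M)\otimes\Sigma^\infty_+(B\Gamma\times S^1)\simeq K(M)\otimes\Sigma^\infty_+BG.
\]
Hence $V\simeq V'$, which is the direct sum of $L$ and the cofiber of $[A]_\Gamma-[B]_\Gamma\colon L\to K(M)$. Now apply Theorem~\ref{thm:cell}.
\end{proof}

\begin{example}\label{ex:dyadic}
Let $G=\ZZ[\frac12]\rtimes\ZZ$ be the group of maps $x\mapsto2^kx+b$ of $\ZZ[\frac12]$. Let $(A_s)_{s\in S}$ consist of a point and all nonempty sorts of $M$. Take $I=S\times G$ and $A_{(s,g)}=A_s$, with $G$ acting by left multiplication on the index. Let $\cat Y$ be generated by the finite sets and the sets
\[
Y_{[a,b)}=\{(s,g)\mid a\leq g(0)<b\},\qquad a<b\text{ in }\ZZ[\tfrac12].
\]
\end{example}

\begin{corollary}\label{cor:one-sort}
In Example~\ref{ex:dyadic}, the map $K(M)\to K(M[\dd])$ is an equivalence. Moreover, there is a sort $\Omega$ of $M[\dd]$ whose induced structure satisfies $\Def(\Omega)\simeq\Def(M[\dd])$.
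\end{corollary}
\begin{proof}
The compact open subsets of $\partial$ correspond to finite unions of intervals $[a,b)$. So the homology of $K^S(\cat C)$ is concentrated in degree $0$, where it is the group $P$ of integer combinations of their characteristic functions. Recording the jumps of such a function gives an exact sequence of $G$-modules
\[
0\to P\to\ZZ[G/\ZZ]\to\ZZ\to0,
\]
where the subgroup $\ZZ\subset G$ is the stabilizer of $0$. The reduced homology of the group $\ZZ[\frac12]$ is $\ZZ[\frac12]$ in degree $1$, and the generator of $\ZZ$ acts on it by $2$. As $2-1$ is invertible, $\ZZ\to G$ is a homology isomorphism. Shapiro's lemma now gives $H_*(G;P)=0$. Thus the connective spectrum $\Theta(\dd)$ vanishes, and the first claim follows from Proposition~\ref{prop:graded}.

Let $\Omega=U_{Y_{[0,1)}}$. Every member of $\cat Y$ lies in a $G$-translate of $Y_{[0,1)}$, and every nonempty sort of $M$ is a block of $\Omega$. So every sort injects definably into $\Omega$, which proves the second claim.
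\end{proof}

\subsection{Inverse $K$-theory for structures}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $j\in J$ and a gluing datum $\dd$ over $M(j)$, we form a new diagram by gluing the image of $\dd$ to $M(i)$ for all $i\geq j$ and leaving the other $M(i)$ unchanged. This is a diagram in $\Str$ by Proposition~\ref{prop:structure}. We call this operation \emph{gluing at $j$}.

The sets $E$ and $U$ and the bijection \eqref{eq:hotel} are preserved by the morphisms in the new diagram. The left adjoint to evaluation at $j$ sends a ring to the diagram with that value at all $i\geq j$ and with value $\Sph$ elsewhere. Pushouts of diagrams are computed objectwise, so the universal properties in Example~\ref{ex:generator} and Corollary~\ref{cor:relation} hold for diagrams, with the generators and the nullhomotopy adjoined freely at $j$. Write $\Phi$ for the fiber of $\theta$, a diagram of spectra with homotopy in degrees at least $-1$. We have two moves.
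\begin{itemize}
\item[(1)] Glue Example~\ref{ex:generator} at $j$, and extend $\theta$ by sending $[E]$ to any chosen element of $\pi_0R(j)$.
\item[(2)] Given $\Gamma$, $A$, $B$ as in Example~\ref{ex:relation} and a lift $\zeta\colon\Sigma^\infty_+B\Gamma\to\Phi(j)$ of $[A]_\Gamma-[B]_\Gamma$, glue that datum at $j$. Extend $\theta$ by sending $[U]_\Gamma$ to zero, and the adjoined nullhomotopy to the nullhomotopy in $R(j)$ specified by $\zeta$. Then $\zeta$ becomes null in the new fiber.
\end{itemize}

We claim that any $\xi\in\pi_n\Phi(j)$ maps to zero after finitely many moves. If $n=-1$, then $\xi$ is represented by an element of $\pi_0R(j)$, and move (1) with the trivial group kills it.

Let $n\geq0$ and let $\alpha\in\pi_nK(M(j))$ be the image of $\xi$. Choose $\Gamma$, $A$, $B$ and $\rho$ as in Lemma~\ref{lem:represent}. After adding a fixed point to both, we may assume that $A$ and $B$ are nonempty. The actions need not be free, and we correct this first. Embed $\Gamma$ in an acyclic group $G$, and use move (1) to add a free $G$-set $E$ with $\theta[E]=1$. Then use move (2), for the trivial group and the pair consisting of $E$ and a point, to arrange that $[E]=1$ in $K_0$. Since $\Sigma^\infty_+BG\simeq\Sph$, the map $[E]_G$ is now homotopic to the constant map at $1$, and so is its restriction $[E]_\Gamma$. The diagonal actions on $E\times A$ and $E\times B$ are free. Cartesian product induces the multiplication on $K$-theory, so
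\[
[E\times A]_\Gamma-[E\times B]_\Gamma\simeq[A]_\Gamma-[B]_\Gamma\simeq\alpha\rho.
\]
Apply move (2) to these two sets, with $\zeta=\xi\rho$. As $\rho$ is surjective on $\pi_n$, this kills $\xi$ and proves the claim.

Well-order the elements of all the groups $\pi_n\Phi(j)$ and kill their images one after another, taking unions at limit ordinals. Since $K$ takes these unions to colimits, $\theta$ extends over them. We obtain $M\to M_1$ and an extension of $\theta$ such that $\Phi\to\Phi_1$ is zero on all homotopy groups. Repeat this to get $M_1\to M_2\to\cdots$, and let $M'$ be the union. The fiber of $K(M')\to R$ is $\colim_k\Phi_k\simeq0$.
\end{proof}

A theory is \emph{$\kappa$-stable} if there are at most $\kappa$ types in each sort over every model of size at most $\kappa$. The same bound then holds for types of finite tuples. A theory is \emph{superstable} if it is $\kappa$-stable for all sufficiently large $\kappa$. We give a structure the language with a predicate for each definable set.

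\begin{lemma}\label{lem:stable}
A structure obtained from the initial structure by a transfinite sequence of extensions $M\subseteq M[\dd]$, with unions at limit ordinals, has superstable theory.
\end{lemma}
\begin{proof}
Let $\lambda$ be an infinite cardinal bounding the number of definable sets in the final structure, and let $\kappa\geq2^\lambda$. We show by induction that every stage is $\kappa$-stable.

Let $N'$ be a model of the theory of $M[\dd]$ of size at most $\kappa$, and let $N$ be its reduct to the sorts and language of $M$. Every formula is equivalent to a Boolean combination of (C1)--(C3). Variables of the old sorts occur only in (C3), and there a new parameter matters only if it lies in a block, in which case it is identified with a tuple from $N$. Hence the type over $N'$ of a tuple in the old sorts is determined by its type over $N$ in the old language.

Now consider an element $u$ of a new sort. If it lies in a block, its type is determined by that of a tuple in the old sorts. If it is a translate of an element of $N'$, it belongs to $N'$. Otherwise it satisfies no condition (C3) in which it occurs and no condition (C2) relating it to a parameter, so its type is determined by the conditions (C1). These three cases contribute at most $\kappa$, $\kappa$ and $2^\lambda$ types.

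At a limit stage, each sort and each formula comes from an earlier stage. By the second paragraph and transfinite induction, a type in a given sort is determined by its restriction to the stage at which that sort appeared. So the bound persists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-realization}]
Apply Theorem~\ref{thm:main}, with $J$ a point, to the initial structure and the unit $\Sph\to R$. Then apply Corollary~\ref{cor:one-sort}. This gives a one-sorted structure $\Omega$ with $K(\Omega)\simeq R$ as $\EE_\infty$-rings. It is the structure induced on one sort of a structure as in Lemma~\ref{lem:stable}, so its theory is superstable.
\end{proof}

The case of general $J$ gives the equivalence of homotopy theories.

\begin{proof}[Proof of Theorem~\ref{thm:intro-equivalence}]
We form classifying spaces in a larger universe. Let $\cat W_n$ be the category of functors $[n]\to\Str$ and natural transformations with components in $W$. By \cite[Theorem 3.8]{MazelGee}, the complete Segal space of $\Str[W^{-1}]$ is the completion of the simplicial space $[n]\mapsto B\cat W_n$. So it suffices to show that
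\[
K\colon B\cat W_n\to\Fun([n],\CAlg)^{\simeq}
\]
is an equivalence for every $n$. The target is an $\infty$-groupoid, so the fiber over $R$ is the classifying space of the $\infty$-category $\cat L_R$ of diagrams $M\colon[n]\to\Str$ equipped with an equivalence $K(M)\simeq R$. By simplicial approximation, every map from a sphere to $B\cat L_R$ is represented by a functor from a finite poset. It is therefore enough to show that $\cat L_R$ is nonempty and that every functor $P\to\cat L_R$ from a finite poset is nullhomotopic. The argument below gives the first assertion when $P$ is empty.

Such a functor consists of a diagram $M\colon P\times[n]\to\Str$ and an equivalence $K(M)\simeq R\circ\mathrm{pr}$. Let $P^{\triangleleft}$ be $P$ with a new least element $o$. Extend $M$ to $J=P^{\triangleleft}\times[n]$ by putting the initial structure on $\{o\}\times[n]$. The $K$-theory of that structure is the initial ring, so the given equivalence extends to a map $\theta\colon K(M)\to R\circ\mathrm{pr}$ of $J$-diagrams. Theorem~\ref{thm:main} provides $M\to M'$ and a compatible equivalence $K(M')\simeq R\circ\mathrm{pr}$. Thus $M'$ defines a functor $P^{\triangleleft}\to\cat L_R$, and we have natural transformations
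\[
M|_P\longrightarrow M'|_P\longleftarrow\mathrm{const}_{M'(o)}
\]
of functors $P\to\cat L_R$. These give the required nullhomotopy.
\end{proof}

\end{document}
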